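\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\title{Positive solutions to indefinite Neumann and periodic problems\\ when the nonlinearity is not concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how complicated the positive solutions to
$$
u''+q(t)g(u)=0
$$
can be, when the smooth nonlinearity $g>0$ is fixed and the indefinite weight $q$ varies. If $g$ is strictly concave, the Neumann problem is known to have at most one solution. We prove that, as soon as $g$ is not concave, the equation is universal: its Poincar\'e maps approximate, in the $C^\infty$ topology, every area-preserving map between sets whose width is below an explicit threshold. The threshold is infinite for superlinear powers and for the super-sublinear nonlinearities considered by Boscaggin and Garrione. For the latter, the average of the weight can also be given any real value. It follows that strict concavity is necessary and sufficient for uniqueness, in every dimension. A second construction gives arbitrarily many stable solutions for weights with a single change of sign and prescribed average.
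\end{abstract}

\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 34B15; 34B18; 34C25; 35J61; 93B05.}\\
{\footnotesize \textbf{Keywords}. Indefinite weight; Average condition; Neumann problem; Poincar\'e map; Universality.}

\section{Introduction and statement of the main results}

This paper is about the equation
\begin{equation}\label{ode}
u''+q(t)g(u)=0,\qquad t\in[0,T],
\end{equation}
with Neumann or periodic boundary conditions, and about the elliptic problem
\begin{equation}\label{pde}
\Delta u+q(x)g(u)=0\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\RR^N$, $N\ge1$, is a smooth bounded domain. Throughout, $I\subset\RR$ is an open interval,
\begin{equation}\label{hg}
g\in C^\infty(I),\qquad g(u)>0\quad\text{for every }u\in I,
\end{equation}
and solutions are required to take values in $I$. Thus $I=\,]0,+\infty[\,$ gives positive solutions, and $I=\,]0,1[\,$ gives the clines of population genetics. If \eqref{pde} has a solution and $q\not\equiv0$, then $q$ changes sign and
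\begin{equation}\label{mean}
\int_\Omega q\,dx=-\int_\Omega g'(u)\,\frac{|\nabla u|^2}{g(u)^2}\,dx .
\end{equation}
So the average of the weight must be negative when $g'>0$, and most of the existence theory has been developed under this condition; see, for instance, \cite{AT,BPT,BCN}.
\smallbreak
Boscaggin and Garrione \cite{BG} looked at the other side of the average condition. They considered nonlinearities $g\in C^1([0,+\infty[)$ with
\begin{equation}\label{bg}
g(0)=g'(0)=0,\qquad g'>0\text{ near }0^+,\qquad g'<0\text{ near }+\infty,\qquad \lim_{u\to+\infty}g'(u)=0,
\end{equation}
the model being $g(u)=u^\alpha/(1+u^\gamma)$ with $1<\alpha<\gamma$. For weights with one change of sign and small positive average, they found two positive Neumann solutions by intersecting two shooting curves.
\smallbreak
On the number of solutions there are two groups of results. When $g$ is strictly concave, there is at most one solution; this is due to Henry \cite{He} and to Brown and Hess \cite{BH}. When $g$ is superlinear at zero and suitably behaved at the other end of $I$, and the negative part of the weight is very large, there are many solutions and chaotic dynamics \cite{BBV,BFZ,FS,FZ}. The territory in between is poorly understood. A test case is the selection-migration model \cite{Fl}, where
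\begin{equation}\label{fisher}
g(u)=u(1-u)(1+\varrho-2\varrho u),\qquad I=\,]0,1[\,,
\end{equation}
and $\varrho\in[-1,1]$ is the degree of dominance. This function is concave exactly for $|\varrho|\le1/3$. Lou and Nagylaki \cite{LN} conjectured that, for suitable signs of the average, uniqueness survives under assumptions weaker than concavity. Counterexamples have been found for particular nonlinearities \cite{So} and for complete dominance $|\varrho|=1$ \cite{Na,NS}. For powers, uniqueness holds with two-step weights, and there is numerical evidence against it for other profiles \cite{Ca}.
\smallbreak
These works suggest a basic question: \emph{for a given $g$, which restrictions on the solutions are imposed by the form $q(t)g(u)$ of the equation?} We are going to show that concavity is the exact dividing line. Without it, every behaviour allowed by the conservation of area can be approximated.

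Let $M=I\times\RR$, with coordinates $(u,p)$, and let $\Phi_q$ be the Poincar\'e map of \eqref{ode},
$$
\Phi_q:(u(0),u'(0))\mapsto(u(T),u'(T)).
$$
It is defined on the open set of those initial data whose solution stays in $I$ on $[0,T]$. It is an \emph{embedding}, by which we always mean a smooth injective planar map with Jacobian determinant equal to $1$.

We measure intervals by their \emph{$g$-length}
$$
|[u_1,u_2]|_g=\int_{u_1}^{u_2}\frac{du}{g(u)}.
$$
The \emph{width} of a compact set $E\subset M$ is the $g$-length of the smallest interval containing its projection on the $u$-axis. Finally, $d^*\in[0,+\infty]$ is the largest number with the following property:
\begin{equation}\label{dstar}
\text{for every }d\in\,]0,d^*[\,\text{ there is }[u_1,u_2]\subset I\text{ with }|[u_1,u_2]|_g=d,\ \ g'(u_1)<g'(u_2).
\end{equation}
Clearly, $d^*>0$ if and only if $g$ is not concave.

\begin{theorem}\label{main}
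Assume \eqref{hg}. Let $D\subset M$ be a closed rectangle and let $\Phi$ be an embedding of a neighborhood of $D$ into $M$. Suppose that $D$ and $\Phi(D)$ have width less than $d^*$. Then, for every $T>0$, $r\in\mathbb N$ and $\epsilon>0$, there exists $q\in C_c^\infty(]0,T[)$ such that $\Phi_q$ is defined on $D$ and
$$
\|\Phi_q-\Phi\|_{C^r(D)}<\epsilon .
$$
If, moreover, $g'$ takes both signs on the set $\{g''>0\}$, then $\int_0^Tq\,dt$ can be given any prescribed real value.
\end{theorem}

In the main examples the condition on the width is void. This is so if $g$ is strictly convex, as for $u^\alpha$ with $\alpha>1$ or $\alpha<0$, and for $e^u$. It is also so if $g$ is strictly convex near an end of $I$ at which $\int du/g$ diverges, as for \eqref{fisher} with $|\varrho|>1/3$, and for every smooth $g$ satisfying \eqref{bg}. For each of these fixed nonlinearities, the Poincar\'e map of \emph{any} smooth equation $u''+f(t,u)=0$ is, on any rectangle where it is defined, a limit of Poincar\'e maps of \eqref{ode}. Remark \ref{sharp} shows that a restriction on the width is needed for general $g$.

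A first consequence is the converse of the classical uniqueness theorem.

\begin{corollary}\label{dich}
Assume \eqref{hg} and fix $\Omega$. The following are equivalent:
\begin{itemize}
\item[(a)] $g$ is strictly concave;
\item[(b)] problem \eqref{pde} has at most one solution, for every smooth $q\not\equiv0$;
\item[(c)] the number of solutions to \eqref{pde} is bounded independently of the smooth weight $q\not\equiv0$.
\end{itemize}
\end{corollary}

A second consequence concerns the setting of \cite{BG}. There, the average of the weight, however large and of whatever sign, puts no restriction on the shooting curve.

\begin{corollary}\label{corbg}
Let $I=\,]0,+\infty[\,$, assume \eqref{hg} and \eqref{bg}, and fix $m\in\RR$.
\begin{itemize}
\item[(i)] Let $J\subset I$ be a compact interval and $\psi\in C^\infty(J)$. There are weights with $\int_0^Tq\,dt=m$ whose shooting function $u(0)\mapsto u'(T)$, for $u'(0)=0$, is defined on $J$ and arbitrarily $C^r$-close to $\psi$. In particular, for every $n\geq 0$, one of these weights has exactly $n$ positive Neumann solutions with $u(0)\in J$.
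\item[(ii)] For every $\Omega$ and $n$, there is a smooth weight with $\int_\Omega q\,dx=m$ for which \eqref{pde} has at least $n$ positive solutions.
\end{itemize}
\end{corollary}

The weights in Theorem \ref{main} change sign many times, and the theorem says nothing about the parabolic stability of the Neumann solutions. Our last result, which has an independent and elementary proof, deals with both points. We call a Neumann solution $u$ \emph{stable} if the principal Neumann eigenvalue of $-d^2/dt^2-q(t)g'(u(t))$ is nonnegative.

\begin{theorem}\label{stable}
Let $I=\,]0,\omega[\,$, with $0<\omega\le+\infty$, and assume \eqref{hg}. Suppose that $g$ tends to $0$ at both ends of $I$, that $g'$ is bounded near the finite ends, and that
$$
\limsup_{u\to0^+}\frac{g(u)}u<\sup_{u\in I}\frac{g(u)}u .
$$
Then, for every $T>0$, $m\in\RR$ and $n\in\mathbb N$, there is $q\in C_c^\infty(]0,T[)$, changing sign exactly once and with $\int_0^Tq\,dt=m$, for which \eqref{ode} has at least $n$ stable Neumann solutions.
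\end{theorem}

This applies to the model nonlinearity of \cite{BG}, with weights of the shape assumed there. It also applies to \eqref{fisher} for $\varrho<-1/3$ and, after replacing $u$ by $1-u$, for $\varrho>1/3$. Hence the range $|\varrho|\le1/3$ for the uniqueness of clines cannot be enlarged, whatever the average of the weight.
\smallbreak
To prove Theorem \ref{main} we regard $q$ as a control, which has to steer all the initial data in $D$ at once. Some of the tools are known. A rapidly oscillating weight produces the force $gg'$, as in Kapitza's pendulum. Splitting formulas and brackets are standard in the control of ensembles \cite{AS} and of mechanical Liouville equations \cite{KPS}. Compositions of polynomial shears are dense among area-preserving maps by a theorem of Turaev \cite{Tu}, and rescaling near an elliptic point is a known source of universal dynamics \cite{GT}.

The difficulty here is that there is only one control, the force $gg'$ comes with a fixed sign, time cannot be reversed, and solutions must stay in $I$. We get around this by squeezing the whole of $D$ towards a point where $g''>0$, with a distortion that converges to a fixed embedding. Near that point, a resonance of order three provides inverse motions and nonlinear shears of both signs. We then undo the squeezing.
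\smallbreak
The proofs are in Section \ref{proofs}. Section \ref{remarks} discusses the threshold $d^*$, the periodic problem and some variants.

\section{Proof of the results}\label{proofs}

We write compositions as products. We say that a sequence of maps converges \emph{near} a compact set if it converges in $C^\infty$ on some neighborhood of that set. This convergence is preserved by composition and, when the limit is an embedding, by inversion.

\subsection{Flights, kicks and words}

For $\tau\in\RR$ and a smooth function $\phi$, set
$$
F_\tau(u,p)=(u+\tau p,\,p),\qquad K_\phi(u,p)=(u,\,p-\phi(u)),\qquad R(u,p)=(u,-p).
$$
We shall use twice the formula
\begin{equation}\label{kap}
K_{-\phi/\sigma}\,F_{\pm\sigma^2}\,K_{2\phi/\sigma}\,F_{\pm\sigma^2}\,K_{-\phi/\sigma}\longrightarrow K_{\pm(\phi^2)'}\qquad\text{in }C^\infty_{\rm loc},\ \text{ as }\sigma\to0^+ .
\end{equation}
To check it, note that the positions after the two maps $F_{\pm\sigma^2}$ are smooth functions of $(u,p,\sigma)$, with $u_1=u\pm\sigma\phi(u)+O(\sigma^2)$ and $u_2=u+O(\sigma^2)$. The final velocity is
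$$
p+\frac{\phi(u)-2\phi(u_1)+\phi(u_2)}\sigma=p\mp2\phi(u)\phi'(u)+O(\sigma).
$$

Call a function $\phi=\alpha g+\beta gg'$, with $\alpha\in\RR$ and $\beta\ge0$, an \emph{admissible force}. A \emph{word} is a finite composition of maps of the following three types. To each we assign a duration and a mass.
\begin{itemize}
\item A \emph{flight} $F_\tau$ with $\tau>0$ has duration $\tau$ and mass $0$.
\item A \emph{kick} $K_\phi$ with $\phi$ admissible has duration $0$ and mass $\alpha$.
\item The Poincar\'e map on $[0,\tau]$ of $u''+b(t)\phi(u)=0$, with $\phi$ admissible and $b\ge0$ smooth, has duration $\tau$ and mass $\alpha\int_0^\tau b\,dt$.
\end{itemize}
Durations and masses add up. A word is defined at those points of $M$ for which all the intermediate positions lie in $I$. If $w$ is a word, so is $w^\vee=Rw^{-1}R$: it is obtained by reversing the order of the factors and the time in $b$. It has the same duration and mass as $w$.

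\begin{lemma}\label{words}
Let $w$ be a word of duration $T>0$ and mass $m$, defined on a compact set $E$. Then there are $q_j\in C_c^\infty(]0,T[)$, with $\int_0^Tq_j\,dt=m$, such that $\Phi_{q_j}\to w$ near $E$.
\end{lemma}

\begin{proof}
We make three successive approximations. First, by the splitting formula, a map of the third type is a limit of products of flights and kicks with the same duration and mass.

Second, \eqref{kap} with $\phi=\sqrt{\beta/2}\,g$ and the upper sign approximates $K_{\beta gg'}$ by flights and kicks of the form $K_{\alpha g}$. Their total mass is zero and their total duration is arbitrarily small.

Third, let $\rho\in C_c^\infty(]0,1[)$ have integral $1$. The Poincar\'e map on $[0,\sigma]$ of the weight $\alpha\sigma^{-1}\rho(t/\sigma)$ tends to $K_{\alpha g}$ as $\sigma\to0^+$, as one sees by taking $t/\sigma$ as the new time. Flights correspond to $q=0$.

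The last two steps add an arbitrarily small duration. We remove it from one of the flights present after the first step.
\end{proof}

\subsection{A compression lemma}

The threshold $d^*$ enters only through the next lemma. It controls the positions and leaves the velocities free.

\begin{lemma}\label{compress}
Let $E\subset M$ be a compact set of width less than $d^*$, let $V\subset I$ be a nonempty open interval, and let $\tau>0$. Then there is a word of duration less than $\tau$ which maps $E$ into $V\times\RR$.
\end{lemma}

\begin{proof}
Let $\phi$ be admissible and $\eta,\sigma>0$. The word $F_\sigma K_{\eta\phi/\sigma}$ sends $(u,p)$ to a point with position $u-\eta\phi(u)+\sigma p$. On a given compact set, the last term is as small as we like if $\sigma$ is small. We iterate, choosing each $\sigma$ after the previous ones. In this way the positions follow, with arbitrary accuracy and in arbitrarily short time, the Euler scheme with step $\eta$ for $\dot u=-\phi(u)$. Since $\eta$ is arbitrary, they can follow the forward flow of this equation.

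Let $J$ be the smallest interval containing the projection of $E$. Let $\mathcal J$ be the family of the images of $J$ under finite compositions of forward flows of
$$
\dot u=g(u),\qquad \dot u=-g(u),\qquad \dot u=-g(u)g'(u).
$$
It is enough to find an element of $\mathcal J$ contained in $V$. The first two flows are translations in the coordinate $\int du/g$. They carry an interval onto any other subinterval of $I$ with the same $g$-length. So we only have to show that the infimum $d$ of the $g$-lengths in $\mathcal J$ is zero.

Suppose that $d>0$. Since $d<d^*$, there is an interval $[u_1,u_2]$ as in \eqref{dstar}. Along the third flow,
$$
\frac{d}{ds}\,\big|[a(s),b(s)]\big|_g=g'(a(s))-g'(b(s)).
$$
Hence this flow, run for a fixed short time, reduces by a fixed amount the $g$-length of all intervals close to $[u_1,u_2]$. After a translation, the elements of $\mathcal J$ with $g$-length close to $d$ are among these intervals. This contradicts the definition of $d$.
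\end{proof}

\subsection{Zooming in on a point of convexity}

Fix $u_0\in I$ with $g''(u_0)>0$, and put
$$
f(u)=\frac{g(u)\big(g'(u)-g'(u_0)\big)}{g(u_0)g''(u_0)},\qquad \kappa=\frac{g'(u_0)}{g(u_0)g''(u_0)} .
$$
Then $f$ is an admissible force with $\alpha=-\kappa$, and $f(u_0)=0$, $f'(u_0)=1$. For $\delta>0$ we use the area-preserving change of coordinates
$$
Z_\delta(v,y)=(u_0+\delta v,\ y/\delta).
$$
It commutes with $R$ and satisfies
\begin{equation}\label{zoom}
Z_\delta^{-1}F_{\tau\delta^2}Z_\delta=F_\tau,\qquad Z_\delta^{-1}K_\phi Z_\delta=K_{\delta\phi(u_0+\delta v)} .
\end{equation}

Given $t_0>0$, set $s_n=4\pi n/\sqrt3$ and $\delta_n^2=t_0e^{-s_n}$. Let $S_n$ be the Poincar\'e map on $[0,t_0-\delta_n^2]$ of
\begin{equation}\label{squeeze}
u''+\frac{f(u)}{(t_0-t)^2}=0 .
\end{equation}
This is a word of duration $t_0-\delta_n^2$ and mass $-\kappa(\delta_n^{-2}-t_0^{-1})$.

\begin{lemma}\label{wave}
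There are $\eta>0$ and a local diffeomorphism $H$ of $(\RR^2,0)$, both independent of $t_0$, with the following property. On the set $\{|u-u_0|<\eta,\ |t_0p|<\eta\}$, all the maps $S_n$ are defined, and $Z_{\delta_n}^{-1}S_n$ converges in $C^\infty$ to the embedding
$$
C(u,p)=t_0^{-1/2}H(u-u_0,\,t_0p).
$$
\end{lemma}

\begin{proof}
In the variables $s=\log\frac{t_0}{t_0-t}$ and $\zeta=(u-u_0,\,(t_0-t)u')$, equation \eqref{squeeze} becomes the autonomous system
$$
\dot\zeta_1=\zeta_2,\qquad\dot\zeta_2=-\zeta_2-f(u_0+\zeta_1).
$$
Its linearization $A$ at the origin has eigenvalues $(-1\pm i\sqrt3)/2$. Therefore $e^{s_nA}=\lambda_n\,\id$, where $\lambda_n=e^{-s_n/2}=\delta_n/\sqrt{t_0}$.

By Sternberg's theorem \cite{St}, a smooth planar flow is smoothly conjugate to its linearization near a stable focus. So there is $H$, with $H(0)=0$ and $DH(0)=\id$, such that $H(\zeta(s))=e^{sA}H(\zeta(0))$ for $s\ge0$ and $\zeta(0)$ small. Since $\zeta(0)=(u-u_0,t_0p)$, we obtain
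$$
Z_{\delta_n}^{-1}S_n(u,p)=\frac{\zeta(s_n)}{\delta_n}=\frac{H^{-1}\big(\lambda_nH(\zeta(0))\big)}{\lambda_n\sqrt{t_0}}\longrightarrow\frac{H(\zeta(0))}{\sqrt{t_0}}
$$
in $C^\infty$. The limit is injective, and it preserves area because each term of the sequence does.
\end{proof}

We now determine what words can do at the scale $\delta$. We need $f$ to be nonlinear at a finite order:
\begin{equation}\label{order}
f(u_0+x)=x+cx^k+O(x^{k+1}),\qquad c\ne0,\quad k\in\{2,3\}.
\end{equation}
This holds for a suitable choice of $u_0$. Indeed, let $P=2g'g''+gg'''$. Up to the positive factor $g(u_0)g''(u_0)$, the derivatives $f''(u_0)$ and $f'''(u_0)$ equal $P(u_0)$ and $g''(u_0)^2+P'(u_0)$. If $P\not\equiv0$ on the open set $\{g''>0\}$, we can take $k=2$. Otherwise \eqref{order} holds with $k=3$ at every point of this set.

Let $\mathcal G$ be the group of maps of the $(v,y)$-plane generated by all the $F_\tau$, $\tau\in\RR$, and all the $K_\phi$ with $\phi$ a polynomial.

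\begin{lemma}\label{local}
Assume \eqref{order}. For every $\Pi\in\mathcal G$ there are words $w_\delta$, with duration tending to $0$, such that $Z_\delta^{-1}w_\delta Z_\delta\to\Pi$ in $C^\infty_{\rm loc}(\RR^2)$ as $\delta\to0^+$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of all smooth maps $\Pi:\RR^2\to\RR^2$ with this property. It is closed under composition and, by a diagonal argument, under $C^\infty_{\rm loc}$ limits.

\emph{Affine maps.} By \eqref{zoom}, $\mathcal Z$ contains $F_\tau$ for $\tau>0$. Taking $\phi=bf/\delta^2$ and $\phi=ag/(\delta g(u_0))$, we see that it contains $K_{bv}$ for $b>0$ and $K_a$ for $a\in\RR$. For $\ell>0$, the linear map $F_\ell K_{3v/\ell}$ has trace $-1$ and determinant $1$, so that
\begin{equation}\label{three}
(F_\ell K_{3v/\ell})^3=\id .
\end{equation}
Hence the inverses of $F_\tau$ and $K_{bv}$ also belong to $\mathcal Z$. It follows that $\mathcal Z$ contains $SL_2(\RR)$ and all translations.

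\emph{A nonlinear kick.} Consider the word
\begin{equation}\label{loop}
\Lambda_{\delta,\ell}=\big(F_{\ell\delta^2}\,K_{3f/(\ell\delta^2)}\big)^3 ,
\end{equation}
which has duration $3\ell\delta^2$ and mass $-9\kappa/(\ell\delta^2)$. In the variables $(v,z)=(v,\ell y)$, the map $Z_\delta^{-1}\Lambda_{\delta,\ell}Z_\delta$ is the third power of
$$
L_\delta(v,z)=\big(v+z-3f_\delta(v),\ z-3f_\delta(v)\big),
$$
where
$$
f_\delta(v)=\frac{f(u_0+\delta v)}\delta=v+c\,\delta^{k-1}v^k+O(\delta^k).
$$
By \eqref{three}, we have $L_\delta^3=\id+\delta^{k-1}Y+O(\delta^k)$ in $C^\infty_{\rm loc}$, for some polynomial vector field $Y=(Y_1,Y_2)$.

Let us compute $Y_2(v,0)$. The successive positions in the $L_0$-orbit of $(v,0)$ are $v,-2v,v$. The second components of $L_0^3(0,1)$, $L_0^2(0,1)$ and $L_0(0,1)$ are $1,-2,1$. Therefore
$$
Y_2(v,0)=-3c\,\big(v^k-2(-2v)^k+v^k\big)=-c'v^k,\qquad c'=3c\,\big(2+(-2)^{k+1}\big)\ne0 .
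$$
Now fix $b>0$ and choose $\ell=\delta^{k-1}/b$. Back in the variables $(v,y)$,
$$
Z_\delta^{-1}\Lambda_{\delta,\ell}Z_\delta(v,y)=\big(v,\ y+bY_2(v,\ell y)\big)+O(\delta)\longrightarrow K_{bc'v^k}(v,y).
$$

\emph{All polynomial kicks.} Let $\mathcal F$ be the convex cone of those polynomials $\phi$ such that $K_{b\phi}\in\mathcal Z$ for every $b\ge0$. It contains $c'v^k$ and all affine functions. Conjugating by affine maps, we see that it is invariant under $\phi(v)\mapsto\phi(v+a)$ and $\phi(v)\mapsto-\phi(-v)$. If $k=2$, the second operation gives $\pm v^2\in\mathcal F$. If $k=3$, we reach the same conclusion by letting $a\to\pm\infty$ in
$$
c'\,\frac{(v+a)^3-3a^2v-a^3}{3|a|}\in\mathcal F .
$$
Since $F_\tau\in\mathcal Z$ for both signs of $\tau$, formula \eqref{kap} shows that the vector space $\mathcal F\cap(-\mathcal F)$ is invariant under $\phi\mapsto(\phi^2)'$. By polarization, it contains $(\phi_1\phi_2)'$ whenever it contains $\phi_1$ and $\phi_2$. Taking $\phi_1=v^2$ and $\phi_2=v^j$, we pass from $v^j$ to $v^{j+1}$. So this space contains all polynomials, and $\mathcal G\subset\mathcal Z$.
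\end{proof}

The next fact is due to Turaev \cite{Tu}. We recall the short argument.

\begin{lemma}\label{turaev}
Every embedding $\Psi$ of a convex open set $U\subset\RR^2$ into $\RR^2$ is a $C^\infty_{\rm loc}(U)$ limit of elements of $\mathcal G$.
\end{lemma}

\begin{proof}
The group $\mathcal G$ contains the affine embeddings. So we may assume that $0\in U$, $\Psi(0)=0$ and $D\Psi(0)=\id$. Then $\Psi_t(\zeta)=\Psi(t\zeta)/t$ is a smooth path of embeddings of $U$ from $\id$ to $\Psi$. Since $\Psi_t(U)$ is simply connected, the path is generated by a smooth time-dependent Hamiltonian.

On the compact set swept by a given compact subset of $U$, approximate this Hamiltonian in $C^r$, for $r$ large, by a polynomial in $(t,\zeta)$. A polynomial in $\zeta$ is a sum of multiples of powers of linear forms. The flow of each summand is conjugate in $SL_2(\RR)$ to a polynomial kick. The splitting formula concludes the proof.
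\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first reach the target in arbitrarily short time, without attention to the mass.

\begin{proposition}\label{short}
Let $D$ be a closed rectangle. Let $\Theta_1,\Theta_2$ be embeddings of a neighborhood of $D$ into $M$, such that $\Theta_1(D)$ and $\Theta_2(D)$ have width less than $d^*$. Then there are words, with durations tending to $0$, which converge to $\Theta_2\Theta_1^{-1}$ near $\Theta_1(D)$.
\end{proposition}

\begin{proof}
The assumptions still hold for a slightly larger rectangle. By a diagonal argument, it is therefore enough to fix $\tau>0$ and find a convergent sequence of words with durations less than $\tau$.

Since $d^*>0$, we can choose $u_0$ with $g''(u_0)>0$ such that \eqref{order} holds. Let $\eta$ be as in Lemma \ref{wave}. By Lemma \ref{compress}, there are words $w_1$ and $w_2$, of duration less than $\tau/5$, which map $\Theta_1(D)$ and $R\Theta_2(D)$ respectively into $\{|u-u_0|<\eta\}$. Next choose $t_0<\tau/5$ so small that $|t_0p|<\eta$ on both images. Then
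$$
\Psi_1=Cw_1\Theta_1,\qquad \Psi_2=RCw_2R\,\Theta_2
$$
are embeddings of a convex neighborhood of $D$ into $\RR^2$.

Apply Lemma \ref{turaev} to both of them. Since $\mathcal G$ is a group, $\Psi_2\Psi_1^{-1}$ is a limit of elements of $\mathcal G$ near $\Psi_1(D)$. Lemma \ref{local} and a diagonal argument give words $W_n$, with durations tending to $0$, such that
$$
Z_{\delta_n}^{-1}W_nZ_{\delta_n}\to\Psi_2\Psi_1^{-1}\qquad\text{near }\Psi_1(D).
$$
Put $C_n=Z_{\delta_n}^{-1}S_n$. By Lemma \ref{wave}, near $\Theta_1(D)$ we have
\begin{align*}
w_2^\vee S_n^\vee W_nS_nw_1&=Rw_2^{-1}C_n^{-1}R\,\big(Z_{\delta_n}^{-1}W_nZ_{\delta_n}\big)\,C_nw_1\\
&\longrightarrow Rw_2^{-1}C^{-1}R\,\Psi_2\Psi_1^{-1}Cw_1=\Theta_2\Theta_1^{-1}.
\end{align*}
For $n$ large these words have duration less than $\tau$.
\end{proof}

\emph{Prescribing the duration.} Let $\Theta_1,\Theta_2$ be as in Proposition \ref{short} and let $T'>0$. Choose $s=T'/j$, with $j\in\mathbb N$ so large that $F_s\Theta_1(D)$ lies in $M$ and has width less than $d^*$. Proposition \ref{short} gives words $w_n\to F_{-s}$ near $F_s\Theta_1(D)$ and $w_n'\to\Theta_2\Theta_1^{-1}$ near $\Theta_1(D)$, all with durations tending to $0$. Then
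$$
w_n'(w_nF_s)^j\to\Theta_2\Theta_1^{-1}\qquad\text{near }\Theta_1(D),
$$
and the durations tend to $T'$. After changing the length of the initial flight by $o(1)$, they equal $T'$. Taking $\Theta_1=\id$, $\Theta_2=\Phi$, $T'=T$ and using Lemma \ref{words}, we get the first part of the theorem.
\smallbreak
\emph{Prescribing the mass.} We construct words whose mass is large and adjustable, but whose effect is almost fixed. Let $g''(u_0)>0$ and $g'(u_0)\ne0$. Define $\ell_0\in\,]0,1[\,$ by $2+9/\ell_0=11\,e^{4\pi/\sqrt3}$. With $\Lambda_{\delta,\ell}$ as in \eqref{loop}, consider
$$
B_{n,\ell}=S_n^\vee\,\Lambda_{\delta_n,\ell}\,S_n,\qquad n\in\mathbb N,\quad\ell\in[\ell_0,1].
$$
By \eqref{three}, $Z_\delta^{-1}\Lambda_{\delta,\ell}Z_\delta\to\id$ as $\delta\to0$, uniformly for $\ell\in[\ell_0,1]$. So, uniformly in $\ell$, the words $B_{n,\ell}$ converge to the embedding
$$
\Xi=RC^{-1}RC,
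$$
and their durations tend to $2t_0$. In the variables $(u-u_0,t_0p)$, the map $\Xi$ is $RH^{-1}RH$. Hence there is $\eta'>0$, independent of $t_0$, such that the convergence holds near $\{|u-u_0|\le\eta',\ |t_0p|\le\eta'\}$, and the image of this set under $\Xi$ has width less than $d^*$.

The mass of $B_{n,\ell}$ is
$$
-\kappa\left(\frac{2+9/\ell}{\delta_n^2}-\frac2{t_0}\right).
$$
Since $\delta_{n+1}^{-2}=e^{4\pi/\sqrt3}\delta_n^{-2}$, the ranges of this function of $\ell$ for consecutive values of $n$ are adjacent intervals. So, for every $n_0$, the masses obtained with $n\ge n_0$ fill a half-line. This half-line extends to $+\infty$ if $g'(u_0)<0$, and to $-\infty$ if $g'(u_0)>0$.

Under the additional assumption of the theorem, there are points $u_0^+$ and $u_0^-$ of these two kinds. Denote the corresponding objects by $B^\pm$, $\Xi^\pm$, $t_0^\pm$. We make the following choices, in this order.
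\begin{enumerate}
\item By Lemma \ref{compress}, choose a short word $w^+$, and then a small $t_0^+$, such that $w^+(D)$ lies in the set where $B^+\to\Xi^+$.
\item In the same way, choose $w^-$ and $t_0^-$ such that $w^-\Xi^+w^+(D)$ lies in the set where $B^-\to\Xi^-$. We can arrange that the durations of $w^+$ and $w^-$, added to $2t_0^++2t_0^-$, give a number $T_0<T$.
\item Put $\Theta_1=\Xi^-w^-\Xi^+w^+$. By the previous step of the proof, choose a word $w$ of duration $T-T_0$, starting with a flight, such that $\|w\Theta_1-\Phi\|_{C^r(D)}<\epsilon$.
\end{enumerate}
Now consider the words
$$
w\,B^-_{n_-,\ell_-}\,w^-\,B^+_{n_+,\ell_+}\,w^+ .
$$
Adjust the initial flight of $w$ by $o(1)$, so that the total duration is $T$. If $n_\pm$ are larger than some $n_0$, all these words are $\epsilon$-close to $\Phi$ in $C^r(D)$, whatever $\ell_\pm\in[\ell_0,1]$. Their masses range over the sum of two opposite half-lines, which is $\RR$. Lemma \ref{words} completes the proof. \qed

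\subsection{Proof of Corollaries \ref{dich} and \ref{corbg}}

We begin with two observations.

First, let $J\subset I$ be a compact interval with $|J|_g<d^*$, and let $\psi\in C^\infty(J)$. Apply Theorem \ref{main} with $D=J\times[-1,1]$ and $\Phi=K_{-\psi}$. We obtain a weight whose shooting function is $C^r$-close to $\psi$ on $J$. If $\psi$ has exactly $n$ zeros, all simple and interior, and $r\ge1$, then there are exactly $n$ Neumann solutions with $u(0)\in J$.

Second, Neumann solutions for a weight $q\in C_c^\infty(]0,T[)$ can be transplanted to any domain $\Omega$ with $N\ge2$. Take two concentric balls $B_1\Subset B_2\Subset\Omega$. Let $\theta$ be harmonic in the annulus between them, equal to $0$ on $B_1$ and to $T$ outside $B_2$. Every Neumann solution $u$ to \eqref{ode} is constant near $0$ and near $T$. Hence $u\circ\theta$ is smooth and solves \eqref{pde} with the smooth weight $Q=q(\theta)|\nabla\theta|^2$. By the coarea formula, $\int_\Omega Q\,dx=c\int_0^Tq\,dt$, where $c>0$ is the flux of $\nabla\theta$.

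\begin{proof}[Proof of Corollary \ref{dich}]
The implication (a)$\Rightarrow$(b) is the classical one \cite{BH,He}; we include a proof in our setting. As in \cite{BG,BZ}, use the new unknown $\xi=\int^udu/g$ and write $g'(u)=h(\xi)$. Then
$$
\Delta \xi+h(\xi)|\nabla \xi|^2+q=0 .
$$
The difference $z=\xi_2-\xi_1$ of two solutions satisfies
\begin{equation}\label{diff}
\Delta z+h(\xi_2)\nabla(\xi_1+\xi_2)\cdot\nabla z=\big(h(\xi_1)-h(\xi_2)\big)|\nabla \xi_1|^2 .
\end{equation}
Suppose that $h$ is strictly decreasing and $\max z>0$. The strong maximum principle and Hopf's lemma show that $z$ is constant. Then $\nabla \xi_1\equiv0$ by \eqref{diff}, and so $q\equiv0$. This proves (b), and (b)$\Rightarrow$(c) is trivial.

Assume now that (a) fails. If $g$ is not concave, then $d^*>0$ and the two observations above contradict (c). If $g$ is concave, then $h$ equals a constant $h_0$ on some open interval. Choose a nonconstant smooth function $\xi$, constant near $\partial\Omega$ and with range in that interval, and put $q=-\Delta \xi-h_0|\nabla \xi|^2$. Then $q\not\equiv0$, and $\xi+c$ is a solution for all small $c$. So (c) fails again.
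\end{proof}

\begin{proof}[Proof of Corollary \ref{corbg}]
We check that $d^*=+\infty$. By \eqref{bg}, $\int_0du/g=+\infty$. Given $d>0$, start from a point $a_0$ with $g'(a_0)>0$ and define $a_j\searrow0$ by $|[a_{j+1},a_j]|_g=d$. Since $g'(a_j)\to0$, we have $g'(a_{j+1})<g'(a_j)$ for some $j$.

Moreover, $g'$ passes from $0$ to positive values near the origin, and from negative values to $0$ at infinity. So $g'$ takes both signs on $\{g''>0\}$. Both parts of Theorem \ref{main} apply, and the two observations above give (i) and (ii).
\end{proof}

\subsection{Proof of Theorem \ref{stable}}

Extend $g$ by $0$ outside $I$, so that it is locally Lipschitz on $\RR$. By assumption, there are $\varkappa>0$, $\vartheta\in\,]0,1[\,$ and $0<a_0<b<L$, with $b\in I$, such that
$$
g(b)>\varkappa b,\qquad g(u)\le\vartheta\varkappa u\quad\text{for }u\in[0,a_0]\cup[L,+\infty[\, .
$$
Fix $a>0$ with $a<1-\vartheta$ and $aL\le a_0$. Then fix $\epsilon\in\,]0,a[\,$ so small that
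\begin{equation}\label{eps}
1-a-\frac{\epsilon}{a(1-\epsilon)}>\vartheta .
\end{equation}
Let $t_j=\epsilon^j$ for $j=1,\dots,n$, and let $t_0\ge1$. On the interval $[-1,t_0+1]$ we first consider the measure
$$
q=-B\,\delta_0+\sum_{j=1}^n\frac{\delta_{t_j}}{\varkappa t_j}+A\,\delta_{t_0},
$$
where $\delta_t$ is the Dirac mass at $t$. The positive constants $B$, $A$ and $t_0$ will be chosen below. For each $k=1,\dots,n$, we construct an ordered pair of lower and upper solutions.

Let $\underline u_k(t)=b\min\{t^+/t_k,1\}$. Its corner at $0$ is convex and occurs at the value $0$. At $t_k$ its slope drops by $b/t_k<g(b)/(\varkappa t_k)$. Hence $-\underline u_k''\le q\,g(\underline u_k)$, with strict inequality at both corners.

Put $U_j=La^{j-k}$ for $j=1,\dots,n+1$. Let $\overline u_k$ be the continuous function, affine between consecutive atoms of $q$, such that
$$
\overline u_k=U_{n+1}\ \text{ on }[-1,0],\qquad \overline u_k(t_j)=U_j\ \text{ for }1\le j\le n,
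$$
with slope $U_1$ on $[t_1,t_0]$ and slope $0$ on $[t_0,t_0+1]$. For $1\le j\le n$, the slope to the left of $t_j$ is at least $(1-a)U_j/t_j$. The slope to the right is at most $\frac{\epsilon}{a(1-\epsilon)}U_j/t_j$. Moreover, $U_j\ge L$ for $j\le k$ and $U_j\le a_0$ for $j>k$. By \eqref{eps}, the slope drops at $t_j$ by more than
$$
\frac{\vartheta U_j}{t_j}\ge\frac{g(U_j)}{\varkappa t_j}.
$$

Choose $B$ so large that $Bg(U_{n+1})>\overline u_k'(0^+)$ for every $k$, and that the number
$$
A=B-\sum_{j=1}^n\frac1{\varkappa t_j}+\frac{mT}{t_0+2}
$$
is positive for all $t_0\ge1$. As $t_0\to+\infty$, $A$ stays bounded and $\overline u_k(t_0)\to+\infty$. So we can fix $t_0$ such that $Ag(\overline u_k(t_0))<U_1$ for every $k$. Then $-\overline u_k''\ge q\,g(\overline u_k)$, with strict inequality at every atom. Comparing the values at the atoms, we also see that $\underline u_k\le\overline u_k$.

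Now convolve $q$, $\underline u_k$ and $\overline u_k$ with the same narrow, even, nonnegative mollifier. The strict inequalities at the corners persist. Near the other atoms, $\underline u_k$ is unchanged and $q\ge0$. We thus get smooth ordered lower and upper solutions to the Neumann problem, and none of them is a solution.

A minimizer $u_k$ of the action functional between $\underline u_k$ and $\overline u_k$ is a solution \cite{DH}. By the strong maximum principle it lies strictly between them, so its second variation is nonnegative. Up to an error which tends to zero with the size of the mollifier,
$$
u_k(t_k)\ge b,\qquad u_k(t_j)\le a_0\ \text{ for }k<j\le n,\qquad u_k(0)\le a_0 .
$$
Therefore $u_1,\dots,u_n$ are distinct and nonconstant. They take values in $I$: an extremal value outside $I$ would be an equilibrium, against uniqueness for the Cauchy problem.

Finally, rescale $[-1,t_0+1]$ to $[0,T]$. This multiplies the integral of the weight by $(t_0+2)/T$ and gives the value $m$. \qed

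\section{Some further remarks}\label{remarks}

\begin{remark}\label{sharp}
\textbf{The threshold $d^*$.} Suppose that $\int du/g$ diverges at both ends of $I$ and that $g'$ is monotone near each end. Then the first conclusion of Theorem \ref{main} holds for all $D$ and $\Phi$ \emph{if and only if} $d^*=+\infty$.

Indeed, let $d^*<+\infty$. With the notation of \eqref{diff}, there is $d>0$ such that $h(\xi+d)\le h(\xi)$ for all $\xi\in\RR$. In particular, $h$ is nonincreasing near $\pm\infty$. Write a large number $d'$ as $jd+\sigma$, with $j\in\mathbb N$ and $0\le\sigma<d$. For each $\xi$, one of the intervals $[\xi,\xi+\sigma]$ and $[\xi+jd,\xi+d']$ lies in a region where $h$ is nonincreasing. Hence $h(\xi+d')\le h(\xi)$. By \eqref{diff}, two solutions that start at rest at a large $g$-distance can never get closer, whatever the weight. So no embedding that brings them closer can be approximated.

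As for the second conclusion, \eqref{mean} shows that the average cannot be arbitrary when $g$ is monotone.
\end{remark}

\begin{remark}
\textbf{Periodic solutions and chaos.} The weights in Theorem \ref{main} extend smoothly and $T$-periodically to $\RR$. Every property of area-preserving maps that persists under $C^r$-small perturbations is therefore realized by \eqref{ode}.

For example, let $g$ be any nonconcave function satisfying \eqref{hg}. Take as $\Phi$ an area-preserving diffeomorphism of a thin rectangle which has a horseshoe with $n$ symbols and an elliptic fixed point satisfying the hypotheses of Moser's twist theorem \cite{SM}. Then \eqref{ode} has chaotic solutions with entropy at least $\log n$, subharmonics of every order, and a $T$-periodic solution which is stable in the sense of Lyapunov. Under \eqref{bg}, this happens for suitable weights of any prescribed average.

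If $g$ is concave, on the contrary, \eqref{diff} shows that two distinct solutions meet at most once. Since a subharmonic meets its translate by $T$ infinitely often, there are no subharmonics at all.
\end{remark}

\begin{remark}
\textbf{Other classes of weights.} The Poincar\'e map depends continuously on $q\in L^1(0,T)$ in every $C^r$ norm. So, in Theorem \ref{main}, one can equally take $q$ to be a step function or a trigonometric polynomial.
\end{remark}

\begin{remark}
\textbf{What is not claimed.} Our results describe what can happen as the weight varies; they do not count the solutions for a given weight. Theorem \ref{main} gives no information on initial data outside $D$, and the weights it produces are in general very large. It would be interesting to know how many solutions can occur for \emph{monotone} weights, which neither of our constructions provides.
\end{remark}

\begin{thebibliography}{99}
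\footnotesize
\bibitem{AS} A. Agrachev and A. Sarychev, Control in the spaces of ensembles of points, \emph{SIAM J. Control Optim.} 58 (2020), 1579--1596.
\bibitem{AT} S. Alama and G. Tarantello, On semilinear elliptic equations with indefinite nonlinearities, \emph{Calc. Var. Partial Differential Equations} 1 (1993), 439--475.
\bibitem{BPT} C. Bandle, M. A. Pozio and A. Tesei, Existence and uniqueness of solutions of nonlinear Neumann problems, \emph{Math. Z.} 199 (1988), 257--278.
\bibitem{BBV} V. Barutello, A. Boscaggin and G. Verzini, Positive solutions with a complex behavior for superlinear indefinite ODEs on the real line, \emph{J. Differential Equations} 259 (2015), 3448--3489.
\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta and L. Nirenberg, Variational methods for indefinite superlinear homogeneous elliptic problems, \emph{NoDEA} 2 (1995), 553--572.
\bibitem{BFZ} A. Boscaggin, G. Feltrin and F. Zanolin, Positive solutions for super-sublinear indefinite problems: high multiplicity results via coincidence degree, \emph{Trans. Amer. Math. Soc.} 370 (2018), 791--845.
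\bibitem{BG} A. Boscaggin and M. Garrione, Positive solutions to indefinite Neumann problems when the weight has positive average, arXiv:1511.03584.
\bibitem{BZ} A. Boscaggin and F. Zanolin, Second-order ordinary differential equations with indefinite weight: the Neumann boundary value problem, \emph{Ann. Mat. Pura Appl.} 194 (2015), 451--478.
\bibitem{BH} K. J. Brown and P. Hess, Stability and uniqueness of positive solutions for a semi-linear elliptic boundary value problem, \emph{Differential Integral Equations} 3 (1990), 201--207.
\bibitem{Ca} A. Cagnetta, A uniqueness result for two-step indefinite $p$-Laplacian equations, arXiv:2610.06068.
\bibitem{DH} C. De Coster and P. Habets, \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions}, Elsevier, 2006.
\bibitem{FS} G. Feltrin and E. Sovrano, An indefinite nonlinear problem in population dynamics: high multiplicity of positive solutions, arXiv:1712.03352.
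\bibitem{FZ} G. Feltrin and F. Zanolin, Multiplicity of positive periodic solutions in the superlinear indefinite case via coincidence degree, \emph{J. Differential Equations} 262 (2017), 4255--4291.
\bibitem{Fl} W. H. Fleming, A selection-migration model in population genetics, \emph{J. Math. Biol.} 2 (1975), 219--233.
\bibitem{GT} V. Gelfreich and D. Turaev, Universal dynamics in a neighborhood of a generic elliptic periodic point, \emph{Regul. Chaotic Dyn.} 15 (2010), 159--164.
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{KPS} B. Kazandjian, E. Pozzoli and M. Sigalotti, Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, preprint, 2025.
\bibitem{LN} Y. Lou and T. Nagylaki, A semilinear parabolic system for migration and selection in population genetics, \emph{J. Differential Equations} 181 (2002), 388--418.
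\bibitem{Na} K. Nakashima, Multiple existence of indefinite nonlinear diffusion problem in population genetics, \emph{J. Differential Equations} 268 (2020).
\bibitem{NS} K. Nakashima and L. Su, Nonuniqueness of an indefinite nonlinear diffusion problem in population genetics, \emph{J. Differential Equations} 269 (2020).
\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.
\bibitem{So} E. Sovrano, A negative answer to a conjecture arising in the study of selection-migration models in population genetics, \emph{J. Math. Biol.} 76 (2018), 1655--1672.
\bibitem{St} S. Sternberg, Local contractions and a theorem of Poincar\'e, \emph{Amer. J. Math.} 79 (1957), 809--824.
\bibitem{Tu} D. Turaev, Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps, \emph{Nonlinearity} 16 (2003), 123--135.
\end{thebibliography}

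\end{document}
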